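\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Poi}{\operatorname{Poisson}}
\newcommand{\dto}{\overset{d}{\longrightarrow}}

\begin{document}

\title{A short proof of the Cox process limit for first passage percolation on Erd\H{o}s--R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
Give the edges of a sparse supercritical Erd\H{o}s--R\'enyi graph non-negative, non-constant i.i.d.\ weights such that the edges of weight zero are subcritical. Daly, Schulte and Shneer proved that the rescaled hopcounts and total weights of the light paths between two typical vertices converge to a Cox process, along subsequences if the weights are arithmetic. We give a short proof of this theorem in full generality. It rests on one observation: if a light path is planted in the graph, then deleting its middle part destroys that path and, with probability close to one, no other light path between the two vertices. This gives an approximate Mecke equation, from which the Laplace functional follows by integrating one derivative. We need no higher moments, no conditioning on neighbourhoods and no Poisson approximation theorem.

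\section{Introduction, notation and results}

In first passage percolation, which goes back to Hammersley and Welsh \cite{hw65}, the edges of a graph carry random weights, and one asks how much the lightest paths between two vertices weigh and how many edges they have. For the sparse Erd\H{o}s--R\'enyi graph, Bhamidi, van der Hofstad and Hooghiemstra studied these questions for exponential weights \cite{bhh11} and for weights with a density \cite{bhh17}. Daly, Schulte and Shneer \cite{dss} removed all regularity assumptions, and Ma and Maillard \cite{mm} later allowed signed weights.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{dss}. In this section we set up the model, state the theorem and its consequence for the lightest path, and compare our argument with the earlier ones. The proofs are in Section \ref{sec:proof}.

Fix $\lambda>1$. Let $G$ be the random graph on $\{1,\ldots,n\}$ whose edges are present independently with probability $\lambda/n$ and are weighted by independent copies of a random variable $X$. Throughout we assume that
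\begin{equation}\label{eq:assumption}
X\geq 0,\qquad X \text{ is not almost surely constant},\qquad \lambda\PP(X=0)<1 .
\end{equation}
Paths are self-avoiding. The hopcount $H(p)$ of a path $p$ is its number of edges, and $L(p)$ is the sum of their weights. By symmetry we may take the two typical vertices to be $1$ and $n$, and we write $\mathcal{P}(G)$ for the set of paths from $1$ to $n$ in $G$.

By \eqref{eq:assumption} there is exactly one $\alpha>0$ with $\lambda\E[e^{-\alpha X}]=1$, and
$$
\kappa:=\lambda\E[e^{-2\alpha X}]<1 .
$$
Let $\tilde X$ have the tilted law $\lambda e^{-\alpha x}\,\PP(X\in dx)$. Its mean $\bar\nu$ and variance $\bar\sigma^2$ are positive and finite, and we set
$$
\gamma=\frac{1}{\alpha\bar\nu}\quad\text{and}\quad \beta=\frac{\bar\sigma^2}{\alpha\bar\nu^3}.
$$
We call $X$ arithmetic if $\PP(X\in M\Z)=1$ for some $M>0$, the largest such $M$ being its span. Put $\varrho_n=M\lfloor\log(n)/(M\alpha)\rfloor$ if $X$ is arithmetic with span $M$, and $\varrho_n=\log(n)/\alpha$ otherwise. The object of study is the point process
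$$
\Psi_n=\sum_{p\in\mathcal{P}(G)}\delta_{\left(\frac{H(p)-\gamma\log(n)}{\sqrt{\beta\log(n)}},\,L(p)-\varrho_n\right)}
$$
on $\R^2$. Its limit involves the solution $W$ with $\E[W]=1$ of
\begin{equation}\label{eq:W}
W\overset{d}{=}\sum_{i=1}^{D}e^{-\alpha X_i}W_i ,
\end{equation}
where $D\sim\Poi(\lambda)$, the copies $X_i$ of $X$ and the copies $W_i$ of $W$ are all independent. This solution is unique in law and non-negative (see Lemma \ref{lem:local}). For a random measure $\Theta$, we write $\Poi(\Theta)$ for the Cox process which, given $\Theta$, is Poisson with intensity measure $\Theta$. Convergence in distribution of point processes refers to the vague topology.

\begin{theo}[Daly, Schulte and Shneer]\label{thm:main}
Suppose that \eqref{eq:assumption} holds. Let $W_1,W_2$ be independent copies of $W$, and let $\PP_N$ be the law of a standard Gaussian variable $N$.
\begin{itemize}
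\item[a)] If $X$ is non-arithmetic, then
$$
\Psi_n\dto\Poi(W_1W_2\,\PP_N\otimes K_\R),\qquad\text{where}\quad K_\R(du)=\frac{1}{\bar\nu}e^{\alpha u}\,du .
$$
\item[b)] If $X$ is arithmetic with span $M$, and $n_1<n_2<\cdots$ satisfy $\varrho_{n_m}-\log(n_m)/\alpha\to\vartheta$, then
$$
\Psi_{n_m}\dto\Poi(W_1W_2e^{\alpha\vartheta}\,\PP_N\otimes K_{M\Z}),\qquad\text{where}\quad K_{M\Z}=\frac{M}{\bar\nu}\sum_{j\in\Z}e^{\alpha jM}\delta_{jM}.
$$
\end{itemize}
\end{theo}

For completeness we also derive the second result of \cite{dss}. Let $L_{\min}$ be the least weight of a path in $\mathcal P(G)$, with $L_{\min}=\infty$ if there is none. Let $P_{\min}$ be the number of paths attaining it, and let $\hat H_1\le\cdots\le\hat H_{P_{\min}}$ be their hopcounts, centred and scaled as in $\Psi_n$.

\begin{coro}\label{cor:min}
\begin{itemize}
\item[a)] In the setting of Theorem \ref{thm:main} a), $\PP(P_{\min}\ge2)\to0$ and, for $z,u\in\R$,
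$$
\PP(L_{\min}\le\varrho_n+u,\ \hat H_1\le z)\to\PP(N\le z)\,\E\big[1-\exp(-\gamma e^{\alpha u}W_1W_2)\big].
$$
\item[b)] In the setting of Theorem \ref{thm:main} b), let $u\in M\Z$, $k\in\N$, $z_1,\ldots,z_k\in\R$ and $Y_u=MW_1W_2e^{\alpha(\vartheta+u)}/\bar\nu$. Then, along $(n_m)$,
\begin{multline*}
\PP(L_{\min}=\varrho_n+u,\ P_{\min}=k,\ \hat H_i\le z_i\text{ for }i\le k)\\
\to\E\bigg[\frac{Y_u^k}{k!}\exp\Big(-\frac{Y_u}{1-e^{-\alpha M}}\Big)\bigg]\,\PP(N_{(i)}\le z_i\text{ for }i\le k),
\end{multline*}
where $N_{(1)}\le\cdots\le N_{(k)}$ are the order statistics of $k$ independent copies of $N$.
\end{itemize}
\end{coro}

Part b) corrects two apparent misprints in the arXiv version of \cite[Theorem 1.2 b)], where $1/k!$ is missing and the probability of having no point below level $u$ is replaced by its complement.

There are three earlier approaches to results of this kind. In \cite{bhh11,bhh17}, clusters grown from the two vertices are coupled to continuous-time branching processes until they collide. In \cite{dss}, paths that cross each other are discarded, and the factorial moments of every order are written as sums over marked trees. These sums are matched with the moments of $W$, and exponential moments of $W$ are established to solve the moment problem.

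The closest work, and the simplest earlier proof we know of, is that of Ma and Maillard \cite{mm}, who build on an idea of Kistler, Schertzer and Schmidt \cite{kss}. They condition on neighbourhoods of $1$ and $n$ of slowly growing radius and compute the conditional mean by a uniform renewal estimate. They then apply the Chen--Stein method, whose error terms require a classification of overlapping pairs of paths. They treat non-arithmetic weights and indicate the arithmetic case in a remark.

As in \cite{mm}, we obtain $W_1W_2$ from the additive martingales of two branching random walks, but we do not condition on them. Instead we compare two ways of biasing the law of $G$. Biasing by the number of light paths plants a path from $1$ to $n$. Biasing by the product of the martingales plants only the two ends of such a path. Lemma \ref{lem:cut} shows that, as far as light paths from $1$ to $n$ are concerned, the two graphs differ only by the planted path itself. All estimates take place in the unconditioned graph, only neighbourhoods of fixed radius appear, and the analysis of overlaps reduces to a union bound over pairs of vertices of the planted path. We use that $X\ge0$ and do not claim the extension to signed weights in \cite{mm}.

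Several ingredients are borrowed. Lemma \ref{lem:renewal} is a version of the renewal estimate in \cite[Section 2.2]{dss}, and our proof is a shortened form of the tilting argument given there and in \cite{mm}. That light paths overlap only near their ends, at a cost geometric in $\kappa$, is also an insight of \cite{dss}. The martingale is that of Biggins \cite{b77}, its relation to a planted line of descent is the spine construction \cite{l97}, and fixed point equations such as \eqref{eq:W} were studied by R\"osler \cite{r92}. Recognising a Poisson process by adding a point goes back to Mecke \cite{m67}, and planting a subgraph is the usual coupling in Poisson approximation \cite{bhj}. Differentiating the Laplace transform is familiar from the proof of Janson's inequality \cite{j90}. None of these results is assumed below. We use only the central limit theorem, Blackwell's renewal theorem, the local limit of $G$ at fixed radius and the Laplace functional criterion for point processes.

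\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:min}}\label{sec:proof}

Section \ref{sec:renewal} contains the first moment estimates, and Section \ref{sec:local} introduces a local statistic $\xi_r$ that approximates $W_1W_2$. The key step is in Section \ref{sec:cut}, where we plant a path and remove its middle. In Section \ref{sec:main} we interpolate between the Laplace transforms of $\xi_r$ and $\Psi_n$, which proves the theorem. The corollary follows in Section \ref{sec:min}.

The two cases are treated together. In case a), let $\LL=\R$ and $\vartheta=0$, and let $|I|$ be the length of an interval $I$. In case b), let $\LL=M\Z$ and $|I|=M\,\#(I\cap M\Z)$, and let $n$ run through $(n_m)$. In both cases the claimed limit is $\Poi(W_1W_2\Lambda)$, where
$$
\Lambda(dz,du)=e^{\alpha(\vartheta+u)}\mu(dz,du)\quad\text{and}\quad\mu(J\times I)=\PP(N\in J)\,\frac{|I|}{\bar\nu}
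$$
for intervals $J$ and $I$. Moreover, $e^{\alpha\varrho_n}/n\le1$ and $e^{\alpha\varrho_n}/n\to e^{\alpha\vartheta}$.

\subsection{Exponential renewal sums}\label{sec:renewal}

Let $X_1,X_2,\ldots$ be i.i.d.\ copies of $X$, independent of $G$, and put $S_\ell=X_1+\cdots+X_\ell$. Let $d(v,v')$ be the least weight of a path from $v$ to $v'$ in $G$. For $f:\R^2\to\R$ we write
$$
f_n(\ell,x)=f\bigg(\frac{\ell-\gamma\log(n)}{\sqrt{\beta\log(n)}},\,x-\varrho_n\bigg).
$$

\begin{lemma}\label{lem:renewal}
\begin{itemize}
\item[a)] There is a constant $C$ such that, for all $x\in\R$, all $n$ and all vertices $v\ne v'$,
$$
V(x):=\sum_{\ell\ge0}\lambda^\ell\,\PP(S_\ell\le x)\le Ce^{\alpha x}\quad\text{and}\quad\PP(d(v,v')\le x)\le\frac{Ce^{\alpha x}}{n}.
$$
\item[b)] For continuous $f:\R^2\to\R$ with compact support, an integer $k\ge0$ and $y\in\LL$,
$$
\lim_{n\to\infty}\frac1n\sum_{\ell\ge1}\lambda^\ell\,\E[f_n(k+\ell,y+S_\ell)]=e^{-\alpha y}\int f\,d\Lambda .
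$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $(\tilde S_\ell)$ be the random walk with steps distributed as $\tilde X$, so that
\begin{equation}\label{eq:tilt}
\lambda^\ell\,\PP(S_\ell\in dx)=e^{\alpha x}\,\PP(\tilde S_\ell\in dx),
\end{equation}
and let $U=\sum_{\ell\ge0}\PP(\tilde S_\ell\in\cdot\,)$. The laws of $\tilde X$ and $X$ are equivalent, so they are both non-arithmetic or have the same span. By Blackwell's theorem \cite[Section XI.1]{f71}, every bounded interval $I$ satisfies
\begin{equation}\label{eq:blackwell}
\sup_{x\in\R}U(x+I)<\infty\quad\text{and}\quad\lim_{\LL\ni x\to\infty}U(x+I)=\frac{|I|}{\bar\nu}.
\end{equation}
An atom at zero is harmless here, since conditioning the steps to be positive multiplies both $U$ and $1/\bar\nu$ by $\PP(\tilde X>0)$.

By \eqref{eq:tilt} and \eqref{eq:blackwell},
$$
V(x)\le\sum_{j\ge0}e^{\alpha(x-j)}\,U((x-j-1,x-j])\le Ce^{\alpha x}.
$$
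There are at most $n^{\ell-1}$ possible paths with $\ell$ edges from $v$ to $v'$, each present with probability $(\lambda/n)^\ell$. Hence $\PP(d(v,v')\le x)\le V(x)/n$, which proves a).

By \eqref{eq:tilt}, the expression under the limit in b) equals
$$
\frac{e^{\alpha(\varrho_n-y)}}{n}\int e^{\alpha u}f(z,u)\,\mu_n(dz,du),\quad\text{where}\quad\mu_n=\sum_{\ell\ge1}\PP\bigg(\Big(\frac{k+\ell-\gamma\log(n)}{\sqrt{\beta\log(n)}},\,y+\tilde S_\ell-\varrho_n\Big)\in\cdot\bigg).
$$
Fix $z\in\R$ and a bounded interval $I$. Let $j_n$ be the least integer with $k+j_n>\gamma\log(n)+z\sqrt{\beta\log(n)}$, and put $\Delta_n=\varrho_n-y-\tilde S_{j_n}\in\LL$. Since $\bar\nu\gamma=1/\alpha$ and $\bar\nu^2\beta=\bar\sigma^2\gamma$, the central limit theorem gives $\Delta_n/(\bar\sigma\sqrt{\gamma\log(n)})\dto N-z$. Thus $\PP(\Delta_n>R)\to\PP(N>z)$ and $\PP(|\Delta_n|\le R)\to0$ for every $R>0$. Conditioning on $\tilde S_{j_n}$, and using \eqref{eq:blackwell} and the fact that $U$ vanishes on $(-\infty,0)$, we get
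\begin{equation}\label{eq:mu}
\mu_n((z,\infty)\times I)=\E[U(\Delta_n+I)]\to\PP(N>z)\frac{|I|}{\bar\nu}.
\end{equation}
So $\mu_n\to\mu$ on all bounded rectangles $(z,z']\times I$. Approximating $e^{\alpha u}f(z,u)$ uniformly by step functions on a fixed rectangle proves b).
\end{proof}

\subsection{The neighbourhoods of the end vertices}\label{sec:local}

For $r\in\N$ and a weighted graph $\Gamma$ on $\{1,\ldots,n\}$, define
$$
\xi_r(\Gamma)=\sum_{(a,b)}e^{-\alpha(L(a)+L(b))},
$$
where the sum is over the pairs of vertex-disjoint paths in $\Gamma$, with $r$ edges each, such that $a$ starts at $1$ and $b$ starts at $n$.

\begin{lemma}\label{lem:local}
Equation \eqref{eq:W} has a solution with mean one, which is unique in law and non-negative. For every $c\ge0$,
$$
\lim_{r\to\infty}\lim_{n\to\infty}\E[e^{-c\,\xi_r(G)}]=\E[e^{-cW_1W_2}].
$$
\end{lemma}

\begin{proof}
Take a Galton--Watson tree with $\Poi(\lambda)$ offspring and i.i.d.\ edge weights distributed as $X$. Let $\mathcal T_r$ be its $r$-th generation, $L(x)$ the weight of the path from the root to $x$, and $Z_r=\sum_{x\in\mathcal T_r}e^{-\alpha L(x)}$. Then $\E[Z_r]=1$. If the $Y_x$ are i.i.d.\ copies of a centred variable $Y$, independent of the first $r$ generations, then
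\begin{equation}\label{eq:L2}
\E\Big|\sum_{x\in\mathcal T_r}e^{-\alpha L(x)}Y_x\Big|\le\E|Y|\quad\text{and}\quad\E\Big[\Big(\sum_{x\in\mathcal T_r}e^{-\alpha L(x)}Y_x\Big)^2\Big]=\kappa^r\,\E[Y^2].
\end{equation}
Taking $Y=Z_1-1$ gives $\E[(Z_{r+1}-Z_r)^2]=\kappa^{r+1}$. So $Z_r$ converges in $L^2$ to a non-negative limit with mean one, which solves \eqref{eq:W} by decomposition at the first generation.

If $W$ is any solution with mean one, iterating \eqref{eq:W} gives $W\overset d=Z_r+\sum_{x\in\mathcal T_r}e^{-\alpha L(x)}(W_x-1)$ with i.i.d.\ copies $W_x$ of $W$. The last sum tends to zero in $L^1$ by \eqref{eq:L2}, because $W-1$ is an $L^1$-limit of bounded centred variables. Hence $W$ has the law of $\lim_rZ_r$.

For fixed $r$, the balls of graph radius $r$ around $1$ and $n$ are disjoint with probability tending to one, and they converge jointly in total variation to the first $r$ generations of two independent copies of the tree. This is the standard local limit \cite[Chapter 2]{h24}: in a breadth-first exploration of boundedly many vertices the offspring numbers are binomial with parameters $n-O(1)$ and $\lambda/n$, and a further edge among these vertices has probability $O(1/n)$. Thus $\xi_r(G)\dto Z_rZ_r'$, where $Z_r'$ is an independent copy of $Z_r$. Letting $r\to\infty$ completes the proof.
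\end{proof}

\subsection{Planting a path and removing its middle}\label{sec:cut}

Fix $r\in\N$ and $w\in\R$, let $n$ be large, and put
$$
t=\varrho_n+w,\qquad k_n=\lfloor2\gamma\log(n)\rfloor,\qquad C_w=Ce^{\alpha w},
$$
so that $Ce^{\alpha t}/n\le C_w$. A \emph{light path} is a path from $1$ to $n$ of weight at most $t$. For $2r<\ell\le k_n$ consider the path
$$
\pi_\ell=(v_0,\ldots,v_\ell)=(1,2,\ldots,\ell-r,\ n-r,\ldots,n-1,n)
$$
in the complete graph. Its first $r$ and last $r$ edges, the \emph{outer} edges, do not depend on $\ell$, and we give them the weights $X_1,\ldots,X_{2r}$. The remaining \emph{middle} edges get the weights $X_{2r+1},\ldots,X_\ell$.

Let $G_\ell$ be $G$ with all edges of $\pi_\ell$ inserted, and let $G^\circ$ be $G$ with only the outer edges inserted. An inserted edge replaces any edge already in its place. Since edges are independent, each of these graphs has the law of $G$ conditioned to contain the inserted edges.

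Let $A_\ell$ be the event that $\xi_r(G_\ell)=\xi_r(G^\circ)$ and that the light paths of $G_\ell$ other than $\pi_\ell$ are exactly the light paths of $G^\circ$, with the same weights.

\begin{lemma}\label{lem:cut}
We have
$$
\limsup_{n\to\infty}\frac1n\sum_{\ell=2r+1}^{k_n}\lambda^\ell\,\PP(S_\ell\le t,\ A_\ell^c)\le\varepsilon_r:=C_w^2\sum_{k>r}(k+1)\kappa^k .
$$
\end{lemma}

\begin{proof}
A \emph{bypass} is a path in $G$ between two distinct vertices of $\pi_\ell$. Let $T_{i,j}$ be the total weight of the first $i$ and the last $j$ edges of $\pi_\ell$. We claim that $A_\ell$ occurs if
\begin{itemize}
\item[(i)] every bypass has more than $r$ edges and weight more than $t/2$, and
\item[(ii)] $T_{i,j}+d(v_i,v_{\ell-j})>t$ for all $i,j\ge0$ with $r<i+j<\ell$.
\end{itemize}
By (i), no edge of $\pi_\ell$ is present in $G$, so $G^\circ$ is $G_\ell$ without the middle edges. A path in $G_\ell$ starting at $1$ or $n$ can reach a middle edge only after following $\pi_\ell$ for at least $r$ edges or traversing a bypass. A path with $r$ edges therefore contains no middle edge, and $\xi_r(G_\ell)=\xi_r(G^\circ)$.

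Now let $q\ne\pi_\ell$ be a light path in $G_\ell$. Each maximal stretch of edges of $q$ that are not edges of $\pi_\ell$ is a bypass. There is at least one such stretch, and by (i) two of them would weigh more than $t$. So $q$ follows $\pi_\ell$ up to some $v_i$, takes a bypass to some $v_{\ell-j}$, and follows $\pi_\ell$ from there. As $q$ is self-avoiding, $i+j<\ell$, and then (ii) forces $i+j\le r$. Thus $q$ has no middle edge and lies in $G^\circ$, which proves the claim.

Condition (i) depends only on $G$. By a union bound and Lemma \ref{lem:renewal} a), it fails with probability at most
$$
(k_n+1)^2\,\frac{r\lambda^r+Ce^{\alpha t/2}}{n}=O\bigg(\frac{\log(n)^2}{\sqrt n}\bigg).
$$
Since $S_\ell$ is independent of $G$ and $V(t)/n\le C_w$, failure of (i) contributes $o(1)$ to the sum in the lemma.

Given $X_1,X_2,\ldots$, the inequality in (ii) fails for a pair $(i,j)$ with probability at most $C_we^{-\alpha T_{i,j}}$, again by Lemma \ref{lem:renewal} a). There are $k+1$ pairs with $i+j=k$, and for each of them $(T_{i,j},S_\ell)$ has the law of $(S_k,S_\ell)$. So failure of (ii) contributes at most
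\begin{align*}
C_w\sum_{k>r}\frac{k+1}{n}\sum_{\ell>k}\lambda^\ell\,\E\big[e^{-\alpha S_k}\mathbf 1\{S_\ell\le t\}\big]
&\le C_w\sum_{k>r}(k+1)\lambda^k\,\E\bigg[e^{-\alpha S_k}\frac{V(t-S_k)}{n}\bigg]\\
&\le C_w^2\sum_{k>r}(k+1)\lambda^k\,\E[e^{-2\alpha S_k}]=\varepsilon_r.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Point processes satisfy $\Psi_n\dto\Psi$ if $\E[\exp(-\int\phi\,d\Psi_n)]\to\E[\exp(-\int\phi\,d\Psi)]$ for all continuous $\phi\ge0$ with compact support \cite[Chapter 23]{k21}. Fix such a $\phi$, put $f=1-e^{-\phi}$ and $c=\int f\,d\Lambda$, and abbreviate $f_n(p)=f_n(H(p),L(p))$. By the formula for the Laplace functional of a Poisson process, we must show that
\begin{equation}\label{eq:goal}
\E\prod_{p\in\mathcal P(G)}(1-f_n(p))\to\E[e^{-cW_1W_2}].
\end{equation}
Choose $w$ such that $f(z,u)=0$ for $u>w$, fix $r\in\N$, and use the notation of Section \ref{sec:cut}. For large $n$ we have $f_n(\ell,x)=0$ unless $2r<\ell\le k_n$ and $x\le t$.

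For $s\in[0,1]$ and a weighted graph $\Gamma$, define
$$
g_s(\Gamma)=e^{-(1-s)c\,\xi_r(\Gamma)}\prod_{p\in\mathcal P(\Gamma)}(1-sf_n(p)),
$$
and let $g_s^p(\Gamma)$ be the same expression without the factor belonging to $p$. Both take values in $[0,1]$. The function $h(s)=\E[g_s(G)]$ has $h(0)=\E[e^{-c\,\xi_r(G)}]$, and $h(1)$ is the left-hand side of \eqref{eq:goal}. For fixed $n$, both $\xi_r(G)$ and the number of paths are bounded, so
\begin{equation}\label{eq:derivative}
h'(s)=c\,\E[\xi_r(G)g_s(G)]-\E\sum_{p\in\mathcal P(G)}f_n(p)g_s^p(G).
\end{equation}
We show that these two terms nearly cancel, which is the approximate Mecke equation. All error terms below are uniform in $s$, and $(x)_j=x(x-1)\cdots(x-j+1)$.

There are $(n-2)_{2r}$ possible pairs $(a,b)$ in the definition of $\xi_r$, each present with probability $(\lambda/n)^{2r}$. By symmetry, the first term in \eqref{eq:derivative} equals
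\begin{equation}\label{eq:first}
c\,\frac{(n-2)_{2r}}{n^{2r}}\lambda^{2r}\,\E[e^{-\alpha S_{2r}}g_s(G^\circ)]=\lambda^{2r}\,\E[c\,e^{-\alpha S_{2r}}g_s(G^\circ)]+o(1).
\end{equation}
In the same way, the second term equals
$$
\frac1n\sum_{\ell=2r+1}^{k_n}\frac{(n-2)_{\ell-1}}{n^{\ell-1}}\,\lambda^\ell\,\E[f_n(\ell,S_\ell)\,g_s^{\pi_\ell}(G_\ell)].
$$
The ratio $(n-2)_{\ell-1}/n^{\ell-1}$ lies in $[1-k_n^2/n,1]$ and $V(t)/n\le C_w$, so replacing the ratio by one costs $o(1)$. On $A_\ell$ we have $g_s^{\pi_\ell}(G_\ell)=g_s(G^\circ)$. By Lemma \ref{lem:cut}, the second term is therefore within $\varepsilon_r+o(1)$ of
\begin{equation}\label{eq:second}
\frac1n\sum_{\ell>2r}\lambda^\ell\,\E[f_n(\ell,S_\ell)g_s(G^\circ)]=\lambda^{2r}\,\E[c_n(S_{2r})g_s(G^\circ)],
\end{equation}
where $c_n(y)=\frac1n\sum_{\ell\ge1}\lambda^\ell\,\E[f_n(2r+\ell,y+S_\ell)]$. The equality holds because the middle weights are independent of $(G^\circ,S_{2r})$. Comparing \eqref{eq:first} and \eqref{eq:second}, we obtain
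$$
|h(1)-h(0)|\le\sup_{s\in[0,1]}|h'(s)|\le\lambda^{2r}\,\E\big|c_n(S_{2r})-c\,e^{-\alpha S_{2r}}\big|+\varepsilon_r+o(1).
$$
By Lemma \ref{lem:renewal}, $0\le c_n(y)\le C_w$ and $c_n(y)\to c\,e^{-\alpha y}$ for all non-negative $y\in\LL$. So the expectation tends to zero by dominated convergence, and
$$
\limsup_{n\to\infty}\bigg|\E\prod_{p\in\mathcal P(G)}(1-f_n(p))-\E[e^{-c\,\xi_r(G)}]\bigg|\le\varepsilon_r .
$$
Since $\kappa<1$, we have $\varepsilon_r\to0$ as $r\to\infty$, and Lemma \ref{lem:local} yields \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:min}}\label{sec:min}

The lightest path is not determined by a bounded window, so we first check that no points escape to infinity.

\begin{proof}[Proof of Corollary \ref{cor:min}]
Let $\Psi\sim\Poi(W_1W_2\Lambda)$ and $B=\R\times(-\infty,w]$, where $w=u$ in case a) and $w=u+M/2$ in case b). For $R>|w|$ put $J=(-R,R]$ and $I=(-R,w]$. Counting paths as in the proof of Lemma \ref{lem:renewal}, and taking $k=y=0$ in $\mu_n$, we get
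$$
\E[\Psi_n(B\setminus(J\times I))]\le\frac{V(\varrho_n-R)}{n}+e^{\alpha w}\big(U(\varrho_n+I)-\mu_n(J\times I)\big).
$$
By \eqref{eq:blackwell} and \eqref{eq:mu}, the limit superior is at most $Ce^{-\alpha R}+e^{\alpha w}\PP(|N|>R)|I|/\bar\nu$, which vanishes as $R\to\infty$. Since $\Lambda(B)<\infty$ and $\Lambda(\partial B)=0$, Theorem \ref{thm:main} now gives $\Psi_n|_B\dto\Psi|_B$ in the weak topology of finite measures. In a Skorokhod coupling, the numbers of points in $B$ eventually agree and the points converge.

Almost surely no point of $\Psi$ has first coordinate $z$ or $z_i$. In case a) the second coordinates of $\Psi$ are distinct, and in case b) those of $\Psi_n$ and $\Psi$ all lie in $M\Z$. So the displayed probabilities converge to their counterparts for $\Psi$. Given $W_1W_2$, the first coordinates of $\Psi$ are i.i.d.\ standard Gaussian marks. In case a), $\Psi(B)$ is Poisson with mean $\gamma e^{\alpha u}W_1W_2$. In case b), the numbers of points at and below level $u$ are independent and Poisson, with means $Y_u$ and $Y_u/(e^{\alpha M}-1)$. This gives both formulas.

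In case a) the coupling also shows that $\PP(P_{\min}\ge2,\,L_{\min}\le\varrho_n+u)\to0$, whence
$$
\limsup_{n\to\infty}\PP(P_{\min}\ge2)\le\limsup_{n\to\infty}\PP(L_{\min}<\infty)-\PP(\Psi(B)>0).
$$
If $1$ and $n$ are connected and their balls of radius $r$ are disjoint, then both balls reach depth $r$. By the local limit, the first term on the right is thus at most $\zeta^2$, where $\zeta$ is the survival probability of the Galton--Watson tree. The second term tends to $\PP(W>0)^2$ as $u\to\infty$. Finally, \eqref{eq:W} shows that $\PP(W=0)<1$ is a fixed point of $s\mapsto e^{\lambda(s-1)}$, so that $\PP(W>0)=\zeta$. Hence $\PP(P_{\min}\ge2)\to0$.
\end{proof}

\end{document}
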